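\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ol{\overline}
\def\wt{\widetilde}
\def\wn{\wt\nabla}
\def\wD{\wt\Delta}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\mS{\mathbb{S}}
\def\scri{\mathcal{I}^+}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nonexistence of smooth CMC slices]
{Nonexistence of smooth constant mean curvature slices in generic radiating spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic vacuum spacetime with smooth null-infinity and regular timelike infinity has a cut beyond which no hyperboloidal constant mean curvature (CMC) surface is $C^4$ up to null-infinity. The same holds for constant scalar curvature, and for every nondegenerate relation among the principal curvatures. The proof rests on a criterion valid in any vacuum spacetime with smooth null-infinity: a hyperboloidal CMC surface through a smooth cut is smooth at infinity if and only if the cut is a critical point of the integral of its squared shear. We also show that for a generic radiation field such cuts are isolated, so that there is no smooth CMC foliation even for a short time. If the shear decays, a smooth CMC foliation reaching timelike infinity must have shear-free cuts.
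\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

The aim of this work is to decide whether a vacuum spacetime with smooth future null-infinity $\scri$ can be sliced by spacelike constant mean curvature (CMC) surfaces which are themselves smooth at $\scri$. Here a surface means a hypersurface in a four dimensional spacetime. Smooth CMC surfaces carry the standard data for the hyperboloidal initial value problem \cite{ACF,AC}, and CMC foliations have been proposed as a gauge for evolving these data \cite{MR,BSB}.

CMC surfaces reaching $\scri$ were studied by Goddard \cite{Goddard} and were constructed by Andersson--Iriondo \cite{AI} and Tam \cite{Tam}. In Schwarzschild spacetime, Li--Shi--Tam \cite{LST} found a fourth order compatibility condition which the boundary value of a $C^4$ CMC surface must satisfy. They left open the determination of its solutions and the case of more general spacetimes. Andersson--Chru\'sciel \cite{AC} found logarithmic terms in solutions of the CMC constraint equations, and Bardeen--Sarbach--Buchman \cite{BSB} concluded from asymptotic expansions that such terms accompany outgoing radiation in their CMC gauge. However, the boundary of a slice is an arbitrary function on $\mS^2$, and the obstruction is one scalar equation. So one might hope to restore smoothness by choosing the boundary well. We will see that in general this is impossible.

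We use Bondi coordinates $(u,s,y)$, where $u$ is the retarded time, $s=r^{-1}$ and $y\in\mS^2$. Let $C(u,y)$ be the Bondi shear and $N=\p_uC$ the news. A {\it cut} is a graph $u=f(y)$ in $\scri$. Its shear and its news are
$$
S_f=C(f(y),y)-2\cD f,\qquad N_f=N(f(y),y),
$$
where $\cD$ is the trace free Hessian on $\mS^2$. Define
\begin{equation}\label{e-EW}
\cE(f)=\int_{\mS^2}|S_f|^2,\qquad W(f)=2\dv\dv S_f-\la S_f,N_f\ra .
\end{equation}
The gradient of $\cE$ is $-2W$, and we call the cut {\it critical} if $W(f)=0$. A {\it hyperboloidal surface} is a graph $u=P(y,s)$ over $\mS^2\times[0,\delta]$ which is $C^2$, and spacelike for the unphysical metric, up to $s=0$. Its cut is $f=P(\cdot,0)$. Our first result is a criterion for smoothness.

\begin{thm}\label{t-intro-1}
In a vacuum spacetime with smooth $\scri$, the following are true.
\begin{enumerate}
\item[(i)] If a hyperboloidal CMC surface is $C^4$ up to $s=0$, then its cut is critical. The same holds if, instead of being CMC, the surface has principal curvatures satisfying
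\begin{equation}\label{e-Weingarten}
F(\kappa_1,\kappa_2,\kappa_3)=0,
\end{equation}
where $F$ is smooth and symmetric and the positive zeros of $t\mapsto F(t,t,t)$ are simple.
\item[(ii)] For every $H_0>0$, every smooth cut $f$ bounds a hyperboloidal surface with mean curvature $H_0$. In Bondi coordinates in which the cut is $u=0$, any such surface satisfies
$$
P=\frac{s}{2H_0^2}+\Big(\frac{5|S_f|^2}{96H_0^2}-\frac1{8H_0^4}\Big)s^3+\frac{W(f)}{32H_0^4}\,s^4\log s+O(s^4).
$$
If $f$ is critical, then $P$ is $C^\infty$ up to $s=0$.
\end{enumerate}
\end{thm}

By the Gauss equation, \eqref{e-Weingarten} includes constant negative scalar curvature. The criterion involves neither $H_0$ nor the mass nor the interior of the spacetime.

The main result concerns spacetimes with a regular future timelike infinity $i^+$, see \S\ref{ss-regular}. Let $K$ be the rescaled Weyl tensor.

\begin{thm}\label{t-intro-2}
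Consider a vacuum spacetime with regular $i^+$, and assume that at $i^+$:
\begin{enumerate}
\item[(a)] $K$ has four distinct principal null directions and $K_{abcd}{}^*K^{abcd}\neq0$;
\item[(b)] $(\nabla_kK)(k,\cdot,k,\cdot)\neq0$ on $k^\perp/k$ for each principal null direction $k$.
\end{enumerate}
Then there is $u_0$ such that no cut in $\{u\ge u_0\}$ is critical. Hence no hyperboloidal surface with its cut in $\{u\ge u_0\}$ which is CMC, or which satisfies \eqref{e-Weingarten}, is $C^4$ up to $\scri$. Conditions (a) and (b) hold for an open and dense set of the free data which parametrize these spacetimes.
\end{thm}

No closeness of the cut to a level set of $u$ is assumed, and the main difficulty is that the cuts may be arbitrarily boosted. The conclusion is true more generally if the shear has a nondegenerate power law tail, whether or not there is a black hole. See Theorem \ref{t-tail}.

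We also study foliations. By a {\it smooth CMC foliation} we mean a family of hyperboloidal CMC surfaces, each $C^4$ up to $\scri$, whose cuts $f_\tau(y)$ are smooth in $(\tau,y)$ with $\p_\tau f_\tau>0$. The mean curvature may depend on $\tau$.

\begin{thm}\label{t-intro-3}
\begin{enumerate}
\item[(i)] Let $I$ be an open interval. For a residual set of smooth shears $C$ on $I\times\mS^2$, each compact subset of $I\times\mS^2$ contains only finitely many critical cuts. A vacuum spacetime with such a shear has no smooth CMC foliation, on any interval of $\tau$.
\item[(ii)] Suppose $|C|+u|N|\to0$ uniformly as $u\to\infty$. If a smooth CMC foliation satisfies $\min f_\tau\to\infty$, then all its cuts are shear-free, and the helicity flux $\iint\la *C,N\ra\,du\,d\sigma$ between any two of them is zero. If $f_\tau=f_0+\tau$, then $N=0$ for $u\ge f_0$.
\end{enumerate}
\end{thm}

The last assertion is a rigorous form of the conclusion in \cite{BSB}. For general cuts, radiation is neither necessary nor sufficient for a logarithm, see \S\ref{ss-applications}.

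The functional $\cE$ plays the role that the Willmore energy plays for minimal submanifolds in the work of Graham--Witten \cite{GW}. See Gover--Kopi\'nski--Waldron \cite{GKW} for maximal surfaces in asymptotically anti-de Sitter spacetimes. That magnetic shear obstructs shear-free cuts goes back to Newman--Penrose \cite{NP}.

The plan of the paper is as follows. Section 2 recalls the Bondi expansion and derives the mean curvature equation. Section 3 treats the behavior of a surface at a single cut and proves Theorem \ref{t-intro-1}. Section 4 treats cuts near timelike infinity and proves Theorem \ref{t-intro-2}. Section 5 treats foliations.

\section{Preliminary}\label{s-prelim}

We begin with notation. The standard metric on $\mS^2\subset\R^3$ is $\sigma$, with covariant derivative $\wn$, divergence $\dv$ and Laplacian $\wD$. We write $\la\cdot,\cdot\ra$ for the pointwise inner product, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mS^2)$. The symbol $\cO(s^k)$ stands for $s^k$ times a quantity which is smooth up to $s=0$. The mean curvature $H$ is one-third of the trace of the shape operator $A$ for the future unit normal, and $\mathring A$ is the trace free part of $A$.

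\subsection{Trace free tensors on the sphere}\label{ss-sphere}

Let $\cD\phi=\wn^2\phi-\frac12(\wD\phi)\sigma$. Then
\begin{equation}\label{e-divdiv}
\dv\cD\phi=\tfrac12\wn(\wD+2)\phi,\qquad \dv\dv\cD\phi=\tfrac12\wD(\wD+2)\phi .
\end{equation}
The kernel $\cT$ of $\cD$ is spanned by $1$ and the three coordinate functions, and
\begin{equation}\label{e-coercive}
\sup|\psi|+\|\psi\|_{H^2}\le c\|\cD\psi\|\qquad\text{for }\psi\perp\cT .
\end{equation}
Let $*$ be the Hodge dual on the first index. A trace free symmetric tensor is the $L^2$-orthogonal sum of an {\it electric} part $\cD\phi$ and a {\it magnetic} part $*\cD\psi$.

Let $\ell\in\cT$ be positive, and let $\cD'$ be the trace free Hessian of $\ell^{-2}\sigma$. Since $\cD\ell=0$, the conformal transformation law of the Hessian gives
\begin{equation}\label{e-covariance}
\cD'(\phi/\ell)=\ell^{-1}\cD\phi .
\end{equation}
Let $X$ be a vector field with $\wn X=\chi\,\mathrm{Id}$. Differentiating \eqref{e-covariance} along the conformal flow of $X$, we obtain
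\begin{equation}\label{e-commute}
\cD(X\phi-\chi\phi)=(\wn_X+\chi)\cD\phi .
\end{equation}

\subsection{Bondi coordinates}\label{ss-Bondi}

We always assume that $g$ is vacuum near $\scri$ and has a $C^\infty$ conformal completion there, in which the generators of $\scri$ are parametrized by $\mS^2$. A {\it Bondi frame} is a coordinate system $(u,y)$ on $\scri$ such that, for some defining function $s$, the metric $s^2g$ induces $\sigma$ and $\p_u$ is the gradient of $s$. We use the following standard facts, see \cite{Sachs,TW,CMS}.

Each Bondi frame extends to coordinates $(u,s,y)$, smooth up to $s=0$, in which the unphysical metric $\ol g=s^2g$ is
\begin{equation}\label{e-Bondi}
\ol g=e^{2\beta}\big(-s^2Vdu^2+2\,du\,ds\big)+h_{AB}(dy^A-U^Adu)(dy^B-U^Bdu).
\end{equation}
Here $\det h=\det\sigma$, $V=1+\cO(s)$, and
\begin{equation}\label{e-expansion}
\left\{
\begin{array}{ll}
h=\sigma+sC+\frac14s^2|C|^2\sigma+\cO(s^3),& \tr C=0;\\[2pt]
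\beta=s^2\beta_2+\cO(s^4),&\beta_2=-\frac1{32}|C|^2;\\[2pt]
U=s^2U_2+\cO(s^3),&U_2=-\frac12\dv C.
\end{array}
\right.
\end{equation}
The $s^2$ term of $h$ is pure trace because $\scri$ is smooth and its cuts are spheres \cite{CMS}. The vacuum equation $\p_s\beta=-\frac s{16}|\p_sh|_h^2$ then shows that $\beta$ has no $s^3$ term.

If $f$ is a smooth cut, then $(u',y)=(u-f(y),y)$ is again a Bondi frame, with shear $C(u'+f,y)-2\cD f$. We call it the frame {\it adapted} to $f$. In it, the shear and the news at $u'=0$ are $S_f$ and $N_f$.

Finally, with a suitable sign convention, the Weyl tensor satisfies
\begin{equation}\label{e-Weyl}
\lim_{s\to0}s^{-1}\mathrm{Weyl}^A{}_{uBu}=-\tfrac12\p_u^2C^A{}_B .
\end{equation}

\subsection{Mean curvature equation}\label{ss-equation}

Consider a graph $u=P(y,s)$. Our $P$ has the opposite sign to the one in \cite{LST}. Let $L=-|d(u-P)|^2_{\ol g}$, that is,
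\begin{equation}\label{e-L}
L=e^{-2\beta}\big(2P_s(1-U^AP_A)-s^2VP_s^2\big)-h^{AB}P_AP_B .
\end{equation}
For a hyperboloidal surface, $L>0$ on the graph up to $s=0$. Put $w=L^{-\frac12}$.

\begin{lma}\label{l-equation}
The mean curvature of the graph is given by
\begin{equation}\label{e-H}
\begin{split}
3He^{2\beta}={}&s\,\p_u(wP_s)-s^4\p_s\big(s^{-3}w(1-U^AP_A-s^2VP_s)\big)\\
&+s\,\wn_A\big(w(P_sU^A+e^{2\beta}h^{AB}P_B)\big).
\end{split}
\end{equation}
The derivatives are taken in the variables $(u,s,y)$, and afterwards one sets $u=P$.
\end{lma}

\begin{proof}
Let $T=\p_u+U^A\p_A$. The inverse of $\ol g$ is
$$
e^{-2\beta}(\p_s\otimes T+T\otimes\p_s+s^2V\p_s\otimes\p_s)+h^{-1}.
$$
Hence the future $\ol g$-unit normal of the level sets of $u-P$ is
\begin{equation}\label{e-normal}
\ol n=we^{-2\beta}\big(P_sT-(1-U^AP_A-s^2VP_s)\p_s\big)+wh^{AB}P_B\p_A .
\end{equation}
Now $3H$ is the $g$-divergence of $s\ol n$, and the volume density of $g$ is $s^{-4}e^{2\beta}\sqrt{\det\sigma}$.
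\end{proof}

Let $\ol A$ be the shape operator with respect to $\ol g$. Then
\begin{equation}\label{e-shape}
A=s\ol A-\ol n(s)\,\mathrm{Id}.
\end{equation}
So, with $x=(y,s)$, the operator $A$ is a smooth function of $(x,P,\p P,s\p^2P)$ which is affine in the last variable. Moreover $\mathring A=O(s)$, and $H=w$ at $s=0$.

\section{Behaviors of spacelike CMC surfaces at a cut}\label{s-cut}

In this section we prove Theorem \ref{t-intro-1}. The computations become short in the frame adapted to the cut, because the angular derivatives of $P$ are then of high order in $s$.

\subsection{Expansions in the adapted frame}\label{ss-expansion}

\begin{lma}\label{l-expansion}
Let $f$ be a smooth cut. In the adapted frame, let $P=P_1s+P_2s^2+P_3s^3+\cO(s^4)$, where $P_j=P_j(y)$ are smooth and $P_1>0$.
\begin{enumerate}
\item[(i)] With $w_0=(2P_1)^{-\frac12}$, we have $H=w_0-\frac43w_0^3P_2s+\cO(s^2)$.
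\item[(ii)] If $P_1=a:=(2H_0^2)^{-1}$ is constant and $P_2=0$, then
$$
H=H_0+\Big(\frac{5H_0|S_f|^2}{96}-\frac1{8H_0}-H_0^3P_3\Big)s^2-\frac{W(f)}{24H_0}s^3+\cO(s^4).
$$
\item[(iii)] In the situation of (ii),
$$
\tr\mathring A^2=\tfrac14H_0^2|S_f|^2s^2+\cO(s^4),\qquad \tr\mathring A^3=\cO(s^4).
$$
\end{enumerate}
\end{lma}

\begin{proof}
(i) Since $\wn P=\cO(s)$, we have $L=2P_1+4P_2s+\cO(s^2)$. So $w=w_0-2w_0^3P_2s+\cO(s^2)$, while \eqref{e-H} gives $3H=3w-sw_s+\cO(s^2)$.

(ii) Now $\wn P=\cO(s^3)$. By \eqref{e-L}, as a function of $(u,s,y)$,
$$
w=H_0+w_2s^2+\cO(s^3),\qquad w_2=H_0\Big(\beta_2-\frac{3P_3}{2a}+\frac a4\Big).
$$
Modulo $\cO(s^4)$, the three terms on the right of \eqref{e-H} are
$$
aH_0s^3\p_u\beta_2,\qquad 3H_0+(w_2-aH_0)s^2,\qquad aH_0s^3\dv U_2 .
$$
The second has no $s^3$ term because $s^4\p_s(s^{-3}\,\cdot\,)$ annihilates $s^3$. Dividing by $e^{2\beta}$, we get
$$
3H=3H_0-H_0\Big(5\beta_2+\frac{3P_3}{2a}+\frac{3a}4\Big)s^2+aH_0(\p_u\beta_2+\dv U_2)s^3+\cO(s^4).
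$$
It remains to set $u=as+\cO(s^3)$. The coefficient of $s^2$ is then as stated. By \eqref{e-expansion}, the coefficient of $s^3$ in $3H$ is
$$
aH_0(\dv U_2-4\p_u\beta_2)\big|_{u=0}=-\tfrac14aH_0W(f).
$$

(iii) Use the coordinate frame $e_A=\p_A+P_A\p_u$, $e_s=\p_s+P_s\p_u$. We have $\ol g(e_s,e_A)=\cO(s^2)$. Since $\ol g=2\,du\,ds+\sigma+sC+\cO(s^2)$ and $P=as+\cO(s^3)$, we also have $\ol A(e_s,\cdot)=\cO(s)$. By \eqref{e-normal}, $\ol n=H_0(a\p_u-\p_s)+\cO(s^2)$. Therefore, modulo $\cO(s^2)$,
\begin{align*}
\ol A(e_A,e_B)&=\tfrac12H_0(a\p_uh-\p_sh)_{AB}\big|_{u=as}\\
&=\tfrac12H_0\big(asN_f-S_f-asN_f-\tfrac12s|S_f|^2\sigma\big)_{AB}.
\end{align*}
The news cancels. Raise an index with $h^{-1}=\sigma^{-1}-sS_f+\cO(s^2)$, and use $S_f^2=\frac12|S_f|^2\mathrm{Id}$. We find that the angular block of the endomorphism $\ol A$ is $-\frac12H_0S_f+\cO(s^2)$, and that its other entries are $\cO(s)$. Since $\tr S_f=\tr S_f^3=0$, the assertion follows from \eqref{e-shape}.
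\end{proof}

\subsection{The compatibility condition}\label{ss-compatibility}

\begin{proof}[Proof of Theorem \ref{t-intro-1}(i)]
The CMC equation is a case of \eqref{e-Weingarten}. A symmetric polynomial on the plane $\xi_1+\xi_2+\xi_3=0$ is a polynomial in $\sum\xi_i^2$ and $\sum\xi_i^3$. So by Taylor's theorem there are smooth functions $F_0,F_2,F_3$, with $F_0(t)=F(t,t,t)$, such that
$$
F(\kappa)=\Phi[P]+O(|\mathring A|^4),\quad
\Phi[P]:=F_0(H)+F_2(H)\tr\mathring A^2+F_3(H)\tr\mathring A^3 .
$$
Thus a solution $P$ satisfies $\Phi[P]=O(s^4)$.

Fix $x_0=(y_0,0)$, and let $Q$ be any smooth function with the same $4$-jet as $P$ at $x_0$. Since $\Phi[P]$ is a smooth function of $(x,P,\p P,s\p^2P)$, we have $\Phi[Q]=o(|x-x_0|^3)$. As $\Phi[Q]$ is smooth,
\begin{equation}\label{e-jet}
\text{the $3$-jet of $\Phi[Q]$ at $x_0$ is zero.}
\end{equation}
Also $W(f)(y_0)$ depends only on the $4$-jet of $f$ at $y_0$. Hence we may replace $f$ by a smooth cut which equals $Q(\cdot,0)$ near $y_0$, and pass to the adapted frame. There $Q=Q_1s+Q_2s^2+\cO(s^3)$ near $x_0$.

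Let $H_0=(2Q_1(y_0))^{-\frac12}$ and $a=Q_1(y_0)$. By \eqref{e-jet}, $F_0(H_0)=0$, and so $F_0'(H_0)\neq0$. We have $\Phi[Q]=F_0(H)+\cO(s^2)$. Hence \eqref{e-jet} and Lemma \ref{l-expansion}(i) give
$$
Q_1-a=O(|y-y_0|^4),\qquad Q_2=O(|y-y_0|^3).
$$
So subtracting $(Q_1-a)s+Q_2s^2$ from $Q$ does not change its $4$-jet at $x_0$, and \eqref{e-jet} remains true. Now Lemma \ref{l-expansion}(ii), (iii) apply. They show that the coefficient of $s^3$ in $\Phi[Q]$ is $-F_0'(H_0)W(f)/(24H_0)$. Therefore $W(f)(y_0)=0$.
\end{proof}

\subsection{Existence and regularity}\label{ss-regularity}

For the converse we follow the usual scheme for uniformly degenerate elliptic equations, as in \cite{ACF}: barriers, tangential derivatives, and then an ordinary differential equation in $s$.

\begin{proof}[Proof of Theorem \ref{t-intro-1}(ii)]
We work in the adapted frame. Let $P^0=as+P_3s^3$ consist of the first two terms of the asserted expansion. By Lemma \ref{l-expansion}(ii),
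$$
e:=3H_0^{-3}\big(H_0-H[P^0]\big)=\frac{W(f)}{8H_0^4}s^3+\cO(s^4).
$$
Write $P=P^0+v$ and $Jv=(v,\p v,s\p^2v)$. By \eqref{e-H}, the equation $H[P]=H_0$ takes the form
\begin{equation}\label{e-v}
\cL v+B(x,v,\p v)\cdot Jv=e,\qquad \cL v=sv_{ss}-3v_s+H_0^{-2}s\wD v,
\end{equation}
where $B$ is smooth and $B(x,0,0)=\cO(s)$. Indeed, the coefficients at $s=0$ come from linearizing $3w-sw_s+s\dv(w\wn P)$, with $w=(2P_s-|\wn P|^2)^{-\frac12}$, at $P=as$.

Let $X^k_\mu$ be the space of functions $z$ on $\mS^2\times(0,\delta]$ with finite norm $\sup_xs^{-\mu}\|z\|_{C^{k,1/2}(B_x)}$. Here $B_x$ is the part of the domain within distance $s/2$ of $x=(y,s)$ in the product metric, magnified by the factor $s^{-1}$. The operator $s\cL$ is uniformly elliptic on these sets, and
\begin{equation}\label{e-barrier}
\cL s^\mu=-\mu(4-\mu)s^{\mu-1}.
\end{equation}
Use $s^{7/2}$ as a barrier, exhaust the domain by the sets $\{s\ge\e\}$, and apply the Schauder estimates. This shows that $\cL:X^2_{7/2}\to X^0_{5/2}$, with zero data at $s=\delta$, has an inverse which is bounded independently of $\delta\le1$.

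Let $\mathcal B$ be the set of $z\in X^2_{7/2}$ with $\|z\|_{X^2_2}<1$. For $z\in\mathcal B$, both $B(x,z,\p z)$ and $Jz$ are bounded in $X^0_1$. Hence the map $z\mapsto B(x,z,\p z)\cdot Jz$ from $\mathcal B$ to $X^0_{5/2}$ has Lipschitz constant $O(\delta)$. Also $\|e\|_{X^0_{5/2}}=O(\delta^{1/2})$. So for small $\delta$ the contraction principle gives a solution of \eqref{e-v} in $\mathcal B$. It is $C^2$ up to $s=0$, which proves existence. The same estimate shows that a solution in $\mathcal B$ is determined by its values at $s=\delta$.

Now let $P$ be any hyperboloidal solution with cut $f$. It is smooth for $s>0$ by interior regularity.

{\it Step 1: $v\in X^2_{7/2}$.} At $s=0$ we have $w=H_0$, so $v$ and $\p v$ vanish there. Hence $B(x,v,\p v)$ is a $C^1$ function of $x$ which vanishes at $s=0$. Regard \eqref{e-v} as a linear equation for $v$. By \eqref{e-barrier}, $s$ and $s^{7/2}$ are strict supersolutions if $\delta$ is small. The functions $(\Lambda s^{7/2}\pm v)/s$ tend to zero as $s\to0$. For large $\Lambda$, the maximum principle applied to them gives $|v|\le\Lambda s^{7/2}$. By the Schauder estimates $v\in X^2_{7/2}$. Decreasing $\delta$, we may assume that $v\in\mathcal B$ and that $v$ is smooth at $s=\delta$.

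{\it Step 2: derivatives.} For $R\in SO(3)$, consider the pull back of \eqref{e-v} by $R$, with data $v\circ R$ at $s=\delta$. This is a smooth family of equations on $\mathcal B$, and its linearization at $v$ is invertible for small $\delta$. By the implicit function theorem and the uniqueness above, $R\mapsto v\circ R$ is a smooth map into $X^2_{7/2}$. So all angular derivatives of $v$ belong to $X^2_{7/2}$. Solving \eqref{e-v} for $sv_{ss}$ and differentiating repeatedly, we obtain $v\in\mathcal A^{7/2}$, where
$$
\mathcal A^\mu=\{z:\ (s\p_s)^j\wn^kz=O(s^\mu)\ \text{for all }j,k\}.
$$

{\it Step 3: the expansion.} Suppose $v\in s^4C^\infty+\mathcal A^\mu$ for some $\mu\ge\frac72$. Since $B(x,0,0)=\cO(s)$, the terms $B\cdot Jv$ and $s\wD v$ lie in the same space. Hence
$$
\p_s(s^{-3}v_s)=s^{-4}(sv_{ss}-3v_s)\in\frac{W(f)}{8H_0^4\,s}+C^\infty+\mathcal A^{\mu-4}.
$$
Since $\mu-4>-1$, two integrations give
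$$
v\in\frac{W(f)}{32H_0^4}s^4\log s+s^4C^\infty+\mathcal A^{\mu+1}.
$$
For $\mu=\frac72$ this is the asserted expansion. If $W(f)=0$, the step can be repeated indefinitely, and so $v$ is smooth up to $s=0$.
\end{proof}

\subsection{Applications}\label{ss-applications}

In Schwarzschild spacetime $C=0$, so $W(f)=-2\wD(\wD+2)f$ by \eqref{e-divdiv}. This answers the question in \cite{LST}.

\begin{cor}\label{c-Schwarzschild}
A cut in Schwarzschild or Minkowski spacetime bounds a hyperboloidal CMC surface which is $C^4$ up to $\scri$ if and only if $f\in\cT$.
\end{cor}

So logarithms occur without radiation. On the other hand, a Robinson--Trautman spacetime radiates in general, but its $\scri$ is foliated by shear-free cuts. Each of these is critical and bounds a smooth CMC surface.

\begin{rem}
The volume element of the graph is $s^{-3}e^{2\beta}w^{-1}ds\,d\sigma$. For a surface as in Theorem \ref{t-intro-1}(ii), it follows that the volume of $\{s\ge\e\}$ is
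$$
\frac{2\pi}{H_0\e^2}+\Big(\frac{\cE(f)}{8H_0}-\frac{2\pi}{H_0^3}\Big)\log\frac1\e+O(1).
$$
Thus the obstruction is the variation of the logarithmic coefficient of the volume, as in \cite{GW}.
\end{rem}

\section{Behaviors near timelike infinity}\label{s-late}

By Theorem \ref{t-intro-1}, what remains is a variational problem on $\mS^2$. In this section we show that it has no solution at late times.

\subsection{Identities for critical cuts}\label{ss-identities}

We write $S=S_f$. Inside an integral over $\mS^2$, the tensors $C$, $N$ and $\wn C$ are evaluated at $u=f(y)$, where $\wn C$ is the derivative at fixed $u$. For a $C^4$ cut and $\phi\in C^2$,
\begin{equation}\label{e-variation}
\frac{d}{dt}\cE(f+t\phi)\Big|_{t=0}=2(S,\phi N-2\cD\phi)=-2(W(f),\phi).
\end{equation}
We will use the variations which come from dilations and from boosts.

\begin{lma}\label{l-identities}
Let $f$ be a critical cut. Then
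\begin{equation}\label{e-dilation}
\|S\|^2=(S,C-fN).
\end{equation}
If $X$ is a vector field with $\wn X=\chi\,\mathrm{Id}$, then
\begin{equation}\label{e-boost}
\big(S,\wn_XC+\chi(C+fN)\big)=0 .
\end{equation}
\end{lma}

\begin{proof}
Take $\phi=f$ in \eqref{e-variation} and use $2\cD f=C-S$. This gives \eqref{e-dilation}. Next take $\phi=Xf-\chi f$. By \eqref{e-commute},
$$
2\cD\phi=(Xf)N+\wn_XC+\chi C-(\wn_X+\chi)S .
$$
Since $\dv X=2\chi$, we have $(S,(\wn_X+\chi)S)=0$, and \eqref{e-boost} follows.
\end{proof}

\subsection{Spacetimes with a power law tail}\label{ss-tail}

In this subsection we make the following assumption.

\begin{ass}\label{a-tail}
There are $p>1$ and smooth trace free tensors $C_0,C_1$ on $\mS^2$ such that, for large $u$,
$$
C=u^{-p}C_0+u^{-p-1}C_1+R,\qquad |R|+|\wn R|+u|\p_uR|\le cu^{-p-2}.
$$
Moreover:
\begin{enumerate}
\item[(i)] at each zero of $C_0$, the linear map $\wn C_0$ is injective and $C_1\neq0$;
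\item[(ii)] there is no positive $\ell\in\cT$ for which $\ell^{-p}C_0$ is electric.
\end{enumerate}
\end{ass}

Condition (ii) says that the leading term has a magnetic part in every Lorentz frame. Note that $C_0$ always has zeros, for topological reasons.

\begin{thm}\label{t-tail}
Under Assumption \ref{a-tail}, there is $u_0$ such that no cut with $\min f\ge u_0$ is critical.
\end{thm}

\begin{proof}
Suppose there is a sequence of critical cuts with $\min f\to\infty$. We omit its index and pass to subsequences freely. We will show that $S$ is small compared with $C$, and then that this is impossible.

{\it Step 1: the shape of the cuts.} Let $m=f^{-p}(|C_0|+f^{-1})$, so that $|C|+f|N|\le cm$ on the cut. By \eqref{e-dilation}, $\|S\|\le c\|m\|$, and hence $\|\cD f\|\le c\|m\|$. Write $f=\ell+\psi$ with $\ell\in\cT$ and $\psi\perp\cT$. By \eqref{e-coercive}, $\sup|\psi|\to0$. So $\mu:=\min\ell\to\infty$, and $f/\ell\to1$ uniformly. We can write
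$$
\ell=\mu\,\omega,\qquad \omega=1+\eta^{-2}|y-z|^2,
$$
with $z\in\mS^2$ and $0<\eta\le\infty$, where $|y-z|$ is the distance in $\R^3$. We may assume that $z\to z_*$ and $\eta\to\eta_*\in[0,\infty]$.

The case $\eta_*=0$ is that of unbounded boosts. In terms of $t=|y-z|$, the area element is $2\pi t\,dt$. Since $p>1$, the substitution $t=\eta t'$ gives in this case
\begin{equation}\label{e-integrals}
\begin{gathered}
\|\omega^{-p}\|=O(\eta),\qquad \big\|\omega^{-p}|y-z|\big\|=O(\eta^2),\\
\big\|\omega^{-p}|y-z|^2\big\|=o(\eta^2),
\end{gathered}
\end{equation}
the last by dominated convergence. Define
$$
\theta=|C_0(z)|+\eta+\mu^{-1},\qquad
\e=\begin{cases}\mu^{-p}&\text{if }\eta_*>0,\\ \mu^{-p}\eta\,\theta&\text{if }\eta_*=0.\end{cases}
$$
In both cases $\|m\|=O(\e)$, $\|S\|=O(\e)$ and $\|f^{-p-2}\|=o(\e)$.

{\it Step 2: $\|S\|=o(\e)$.} Let
$$
\alpha_0=(S,f^{-p}C_0),\qquad \alpha_1=(S,f^{-p-1}C_1).
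$$
By \eqref{e-dilation},
$$
\|S\|^2=(p+1)\alpha_0+(p+2)\alpha_1+o(\e^2).
$$
Now take $\phi=\psi$ in \eqref{e-variation}. We have $2\cD\psi=C-S$ and $\|\psi N\|=o(\e)$. Hence
\begin{equation}\label{e-second}
\|S\|^2=\alpha_0+\alpha_1+o(\e^2).
\end{equation}
Subtracting,
\begin{equation}\label{e-relation-1}
p\,\alpha_0+(p+1)\alpha_1=o(\e^2).
\end{equation}
If $\eta_*>0$, or if $C_0(z_*)\neq0$, then $\|f^{-p-1}\|=o(\e)$. So $\alpha_1$, and then $\alpha_0$, is $o(\e^2)$, and we are done by \eqref{e-second}.

Suppose that $\eta_*=0$ and $C_0(z_*)=0$. Then $\theta\to0$, and $|z-z_*|\le c\theta$ by Assumption \ref{a-tail}(i). Let $\chi=y\cdot z_*$ and $X=-\wn\chi$, so that $\wn X=\chi\,\mathrm{Id}$. This field vanishes at $z_*$ and its derivative there is the identity. With $d=|y-z_*|$, we therefore have
$$
\chi=1+O(d^2),\qquad \wn_XC_0=C_0+O(d^2),\qquad \wn_XC_1=O(d).
$$
It follows that
\begin{align*}
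\wn_XC+\chi(C+fN)={}&(2-p)f^{-p}C_0-pf^{-p-1}C_1\\
&+O\big(f^{-p}d^2+f^{-p-1}d+f^{-p-2}\big).
\end{align*}
Since $d\le|y-z|+c\theta$, the error has norm $o(\e)$ by \eqref{e-integrals}. So \eqref{e-boost} gives
\begin{equation}\label{e-relation-2}
(2-p)\alpha_0-p\,\alpha_1=o(\e^2).
\end{equation}
The system \eqref{e-relation-1}, \eqref{e-relation-2} has determinant $-(p+2)\neq0$. Hence again $\alpha_0,\alpha_1=o(\e^2)$, and $\|S\|=o(\e)$.

{\it Step 3: the contradiction.} The restriction of $C$ to the cut has the same magnetic part as $S$. By Step 2, this part has norm $o(\e)$. If $\eta_*>0$, then $\omega$ converges to a positive $\ell_*\in\cT$, and $\mu^pC(f,\cdot)\to\ell_*^{-p}C_0$ uniformly. This limit is electric, contrary to Assumption \ref{a-tail}(ii).

Let $\eta_*=0$. Use the coordinate $\zeta\in\mathbb C$ given by $y=\exp_z(\eta\zeta)$. Represent a trace free tensor $T$ by $T_{11}+iT_{12}$, with components in a radially parallel orthonormal frame. By Taylor's theorem, a subsequence of $\mu^p\theta^{-1}C(f,\cdot)$ converges locally uniformly to
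$$
\Gamma=q^{-p}(b_0+b_1\zeta+b_2\bar\zeta)+q^{-p-1}b_3,\qquad q=1+|\zeta|^2 .
$$
The constant $b_0$, the linear map $b_1\zeta+b_2\bar\zeta$ and the constant $b_3$ are the limits of
$$
\theta^{-1}C_0(z),\qquad \theta^{-1}\eta\,\wn C_0(z),\qquad (\theta\mu)^{-1}C_1(z).
$$
They are not all zero. Indeed, if $C_0(z_*)\neq0$ then $b_0\neq0$. Otherwise this follows from the definition of $\theta$ and Assumption \ref{a-tail}(i).

Let $\phi(\zeta)$ be real, smooth and compactly supported. On $\mS^2$ we have $\|\cD\phi\|=O(\eta^{-1})$, and so
$$
(C,*\cD\phi)=(S,*\cD\phi)=o(\mu^{-p}\theta).
$$
The flat trace free Hessian is represented by $2\p_{\bar\zeta}^2\phi$, and $*$ by multiplication by $\pm i$. In the limit we obtain $\mathrm{Im}\int\Gamma\,\p_\zeta^2\phi=0$. Thus $\p_\zeta^2\Gamma$ is real valued. On the other hand,
\begin{align*}
\p_\zeta^2\Gamma={}&p\,b_1\bar\zeta\,q^{-p-2}\big((p-1)|\zeta|^2-2\big)\\
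&+(p+1)\bar\zeta^2q^{-p-3}\big(p\,b_0q+(p+2)b_3\big)+p(p+1)b_2\bar\zeta^3q^{-p-2}.
\end{align*}
On each circle about the origin, these three terms have the Fourier frequencies $-1,-2,-3$. A real function with only negative frequencies is zero. So each term vanishes identically, and $b_0=b_1=b_2=b_3=0$. This is a contradiction.
\end{proof}

\subsection{Spacetimes with regular timelike infinity}\label{ss-regular}

We say that a vacuum metric $g$ has a {\it regular} $i^+$ if there are a smooth Lorentz metric $\hat g$ and a smooth function $\Omega$ near a point $i^+$ with the following properties. The function $\Omega$ vanishes on the past light cone of $i^+$, which is the late part of $\scri$, and $g=\Omega^{-2}\hat g$ inside this cone. At $i^+$ we have $d\Omega=0$ and $\hat\nabla^2\Omega=-c\hat g$ with $c>0$. Finally, $K=\Omega^{-1}\mathrm{Weyl}$ is smooth up to the cone and its vertex. After a constant rescaling, we may assume $c=1$.

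Fix a future unit timelike vector $T$ at $i^+$, and identify $\mS^2$ with the unit sphere of $T^\perp$. The generators of $\scri$ are $\lambda\mapsto\exp(\lambda(y-T))$, with tangent $k=\p_\lambda$. Parallel transport identifies $k^\perp/k$ with $T_y\mS^2$. In this way
$$
\Psi(\lambda,y)=K(k,\cdot,k,\cdot)=\Psi_0(y)+\lambda\Psi_1(y)+O(\lambda^2)
$$
is a family of trace free tensors on $\mS^2$.

The family $\Psi$ is the free datum. More precisely, let $\wt K$ be any smooth tensor field near the origin of Minkowski spacetime with the algebraic properties of a Weyl tensor. Chru\'sciel--Paetz \cite[Theorem 1.1]{CP}, building on Friedrich \cite{Friedrich}, proved that there is a vacuum spacetime with regular $i^+$ for which $\Psi$ is the restriction of $\wt K(k,\cdot,k,\cdot)$ to the cone. (We have reversed their time orientation.)

\begin{lma}\label{l-regular}
If $i^+$ is regular, then in a suitable Bondi frame
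$$
C=-\tfrac16u^{-3}\Psi_0-\tfrac1{10}u^{-4}\Psi_1+u^{-5}G(u^{-1},y),
$$
where $G$ is smooth up to $u^{-1}=0$.
\end{lma}

\begin{proof}
On the cone, $\hat\nabla\Omega=-\rho k$ for a smooth function $\rho(\lambda,y)$ with $\rho=0$ and $\rho_\lambda=1$ at $\lambda=0$. By the vacuum equations, $\hat\nabla^2\Omega$ is a multiple of $\hat g$ on the cone. Evaluating on $k$ shows that the multiple is $-\rho_\lambda$. Hence $\hat\nabla_Yk=(\rho_\lambda/\rho)Y$ modulo $k$, for $Y$ tangent to the cone. So, modulo $k$, the fields $\p_{y^A}$ are $\rho$ times parallel fields, and the induced metric is $\rho^2\sigma$. The Jacobi equation gives $\rho_{\lambda\lambda}=-\frac12\widehat{\mathrm{Ric}}(k,k)\rho$, so that $\rho=\lambda+O(\lambda^3)$.

Consequently $s/\Omega=\rho^{-1}$ and $\p_u=\rho\hat\nabla\Omega=-\rho^2k$ on $\scri$. We can choose $u=\lambda^{-1}+O(\lambda)$. Then $\lambda=u^{-1}+O(u^{-3})$ is a smooth function of $(u^{-1},y)$. By \eqref{e-Weyl},
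$$
\p_u^2C=-2\rho^5\Psi=-2u^{-5}\Psi_0-2u^{-6}\Psi_1+u^{-7}G_1(u^{-1},y)
$$
with $G_1$ smooth. The lemma follows by integrating twice, once we know that $C\to0$.

The tensor $\frac12C$ is the trace free part of the shape operator of the cut $u=\text{const}$ for the null normal $\p_s$. This part is conformally invariant, and $\hat g(\p_s,k)=-1$. Magnify the normal coordinates of $\hat g$ by the factor $u$. Up to errors $O(u^{-2})$ in $C^2$, the metric becomes the Minkowski metric and the cut becomes a round unit sphere. Scaling back, we get $C=O(u^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-intro-2}]
We verify Assumption \ref{a-tail} with $p=3$, $C_0=-\frac16\Psi_0$ and $C_1=-\frac1{10}\Psi_1$. The expansion is Lemma \ref{l-regular}.

In a stereographic coordinate, $\Psi_0$ is a nonvanishing factor times the quartic polynomial whose roots are the principal null directions of $K(i^+)$. By (a) these roots are simple, and by (b) $\Psi_1$ does not vanish at them. This proves (i).

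Let $\mathsf E$ and $\mathsf B$ be the electric and magnetic parts of $K(i^+)$ with respect to $T$. They are trace free quadratic forms on $T^\perp$. Expanding $k=y-T$ gives
$$
\Psi_0=\cD\big(\mathsf E(y,y)\big)\pm*\cD\big(\mathsf B(y,y)\big).
$$
The invariant $K_{abcd}{}^*K^{abcd}$ is a constant multiple of $\la\mathsf E,\mathsf B\ra$. So $\mathsf B\neq0$ by (a), and $\Psi_0$ is not electric. This is true for every choice of $T$.

Now let $\ell\in\cT$ be positive. Up to a constant factor, $\ell=\hat g(k,T')$ for a future unit timelike vector $T'$. Replacing $T$ by $T'$ replaces $k$ by $k/\ell$, the metric $\sigma$ by $\ell^{-2}\sigma$, and the covariant tensor $\Psi_0$ by $\ell^{-4}\Psi_0$. If $\ell^{-3}\Psi_0=\cD\phi$, then $\ell^{-4}\Psi_0=\cD'(\phi/\ell)$ by \eqref{e-covariance}. This has just been excluded, and so (ii) holds. The nonexistence now follows from Theorems \ref{t-tail} and \ref{t-intro-1}(i).

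Finally, (a) and (b) are open conditions on the $1$-jet of $\wt K$ at the origin. Condition (a) fails only on a proper algebraic subset of the values $\wt K(0)$. If (a) holds, choose a constant Weyl tensor $K'$ for which none of the four directions is principal. Let $t$ be the Minkowski time. Then $\wt K+\e tK'$ satisfies (a) and (b) for all small $\e\neq0$. This proves density.
\end{proof}

\section{Behaviors of CMC foliations}\label{s-foliations}

\subsection{Generic radiation fields}\label{ss-generic}

Let $\mathcal R$ be the Fr\'echet space of smooth families $C(u,\cdot)$, $u\in I$, of trace free tensors on $\mS^2$. Locally in $u$ the vacuum equations put no restriction on $C$, see \cite{Kannar}. For a compact interval $J\subset I$, let $Z_J(C)$ be the set of critical cuts with values in $J$.

\begin{lma}\label{l-compact}
Critical cuts are smooth. If $C^{(j)}\to C$ in $\mathcal R$ and $f_j\in Z_J(C^{(j)})$, then a subsequence of $f_j$ converges in $C^\infty$ to an element of $Z_J(C)$.
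\end{lma}

\begin{proof}
By \eqref{e-dilation} and \eqref{e-coercive}, $f_j$ is bounded in $H^2$. By \eqref{e-divdiv}, the equation $W(f)=0$ is
$$
2\wD(\wD+2)f=2\dv\dv\big(C(f,\cdot)\big)-\la S_f,N_f\ra .
$$
If $f$ is bounded in $H^k$ with $k\ge2$, then so are $C(f,\cdot)$ and $N_f$, and the right side is bounded in $H^{k-2}$. Hence $f$ is bounded in $H^{k+2}$. The lemma follows by induction.
\end{proof}

\begin{lma}\label{l-no-good-cut}
The set of $C\in\mathcal R$ with no shear-free cut in $J\times\mS^2$ is dense.
\end{lma}

\begin{proof}
Fix $C$, and let $Y$ be the set of cuts with values in $J$ for which $S_f$ is magnetic. For $f,f'\in Y$, the tensor $2\cD(f-f')$ is the electric part of $C(f,\cdot)-C(f',\cdot)$. So $\|\cD(f-f')\|\le c\|f-f'\|$. Hence, if $\Pi$ is the projection onto the first $n$ eigenfunctions and $n$ is large,
$$
\|f-f'\|\le2\|\Pi(f-f')\| .
$$
Also $\|S_f-S_{f'}\|\le c\|f-f'\|$. Therefore $\{S_f:f\in Y\}$ has Hausdorff dimension at most $n$ in $L^2$. In a fixed $(n+1)$-dimensional space of smooth magnetic tensors on $\mS^2$, we can thus find an arbitrarily small $G$ such that $-G$ is not in this set. Then $C+G$ has no shear-free cut with values in $J$.
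\end{proof}

\begin{proof}[Proof of Theorem \ref{t-intro-3}(i)]
The linearization $D_fW:H^4\to L^2$ is $-2\wD^2$ plus terms of lower order, so it is Fredholm of index zero. Let $\mathcal U_J$ be the set of $C$ for which it is invertible at every $f\in Z_J(C)$. By Lemma \ref{l-compact}, $\mathcal U_J$ is open, and $Z_J(C)$ is finite for $C\in\mathcal U_J$.

We claim that $\mathcal U_J$ is dense. By Lemma \ref{l-no-good-cut}, it suffices to approximate a $C$ such that $S_f\not\equiv0$ for all $f\in Z_J(C)$. For such $f$, and for a variation $G\in\mathcal R$ of $C$,
$$
\big(\phi,D_CW(G)\big)=\big(G(f,\cdot),\,2\cD\phi-\phi N_f\big)-\big(\p_uG(f,\cdot),\,\phi S_f\big).
$$
Suppose that a smooth $\phi$ makes this zero for all $G$. The values of $G$ and $\p_uG$ on the cut are arbitrary. Hence $\phi S_f=0$ and $2\cD\phi=\phi N_f$. The first equation shows that $\phi$ vanishes on an open set. The second one and \eqref{e-divdiv} give
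$$
2\wn^2\phi=\phi N_f+(\wD\phi)\sigma,\qquad \wn\wD\phi=\dv(\phi N_f)-2\wn\phi .
$$
Along any curve this is a linear system of ordinary differential equations for $(\phi,\wn\phi,\wD\phi)$. So $\phi=0$.

The cokernel of $D_fW$ consists of smooth functions, and $Z_J(C)$ is compact. Hence there is a finite dimensional space $\mathcal V\subset\mathcal R$ such that the map $(f,G)\mapsto W(f;C+G)$, from an open subset of $H^4\times\mathcal V$ to $L^2$, is a submersion near $Z_J(C)\times\{0\}$. Its zero set there is a smooth manifold of dimension $\dim\mathcal V$. By Sard's theorem, the projection of this manifold to $\mathcal V$ has arbitrarily small regular values $G$. At the points above such a $G$, the operator $D_fW$ is invertible. By Lemma \ref{l-compact}, these points include all of $Z_J(C+G)$ if $G$ is small. Thus $C+G\in\mathcal U_J$, which proves the claim.

Intersecting the sets $\mathcal U_J$ over an exhaustion of $I$, we obtain the required residual set. By Theorem \ref{t-intro-1}(i), a smooth CMC foliation would give infinitely many critical cuts in a compact set.
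\end{proof}

\subsection{Foliations reaching timelike infinity}\label{ss-global}

\begin{proof}[Proof of Theorem \ref{t-intro-3}(ii)]
Each $f_\tau$ is critical, so $\cE(f_\tau)$ is constant by \eqref{e-variation}. By \eqref{e-dilation},
$$
\cE(f_\tau)\le\|C-f_\tau N\|^2\to0 .
$$
Hence $\cE(f_\tau)=0$, that is, $C(f_\tau,\cdot)=2\cD f_\tau$ for all $\tau$. Differentiating in $\tau$, we get $\dot f_\tau N_{f_\tau}=2\cD\dot f_\tau$. If $\dot f_\tau=1$, this says that $N_{f_\tau}=0$. In general, the substitution $u=f_\tau(y)$ gives
$$
\int_{\mS^2}\int_{f_{\tau_1}}^{f_{\tau_2}}\la*C,N\ra\,du\,d\sigma
=4\int_{\tau_1}^{\tau_2}\big(*\cD f_\tau,\cD\dot f_\tau\big)\,d\tau=0,
$$
because electric and magnetic tensors are orthogonal.
\end{proof}

\end{document}
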